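\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bM}{\bm{m}}
\newcommand{\Tom}{\Sigma_{\mathrm{Tom}}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ac}{ac}

\title[Prime $\mQ$-Fano threefolds from key varieties]{Prime $\mQ$-Fano threefolds from the key varieties $\Sigma^{13}_{\mA}$ and $\Sigma^{14}_{\mA}$:\\ a proof by hand}
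\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Takagi realized $24$ classes of prime $\mQ$-Fano threefolds of codimension four as weighted complete intersections in two key varieties, and described their projections and anticanonical $K3$ surfaces. We give a shorter proof of his theorem that needs no computer. A single Lefschetz argument computes the class group in all cases. Quasi-smoothness and the baskets are read off from one sparse $K3$ surface in each class, which is essentially defined by two equations in $18$ classes and by three in the other six.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

\subsection{Background}
The ground field is $\mC$. A \emph{$\mQ$-Fano threefold} is a normal projective threefold $X$ with terminal singularities and ample $-K_X$. It is \emph{prime} if $K_X$ generates the $\mQ$-Cartier Weil divisors modulo numerical equivalence. We write $\ac_X$ for the codimension of $X$ in the weighted projective space given by minimal generators of its anticanonical ring. The numerical candidates are listed in \cite{GRDB}.

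For $\ac_X\le3$ the quasi-smooth families are described in \cite{Fl,CCC,Al}. In codimension four, Brown, Kerber and Reid \cite{BKR} constructed examples by Type I unprojection, and Campo \cite{Ca} showed that some of them have Picard number one. Further examples come from cluster varieties \cite{CD} and from Type II unprojection \cite{Tay}. Takagi \cite{Tak1} introduced two key varieties $\Sigma^{13}_{\mA}$ and $\Sigma^{14}_{\mA}$ and obtained prime examples in $24$ classes from them.

His proof, and its later version for $23$ of the classes \cite{Tak2}, has two laborious parts. The first is to analyse, class by class, the singularities of a general anticanonical section through a chain of intermediate varieties. In \cite{Tak2} this is done with Magma and Mathematica, in full for Nos.~360 and 1185, with the results recorded for the other classes. The second is the Picard number, which rests on showing in each class that $X\cap\{p_1=0\}$ is a prime divisor.

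We replace the second part by one topological argument, valid for every quasi-smooth section. For the first part we give a special surface in each class, with so few monomials that Bertini's theorem leaves very little to check. A finite verification remains, and all of it is carried out in Section~\ref{sec:proof}. No result of \cite{Tak1,Tak2} is assumed.

\subsection{Key varieties $\Sigma^{14}_{\mA}$ and $\Sigma^{13}_{\mA}$}
\begin{defn}[\cite{Tak1}]
Take as coordinates on $\mA^{18}$ the entries of three vectors $\bp,\bq,\bt\in\mC^3$, three scalars $p_4,r,u$, and the entries of a symmetric $3\times3$ matrix $S=(s_{ij})$. With $S^\dagger$ the adjugate of $S$, put
\begin{gather*}
\bM=S\bp+p_4\bt,\qquad \bv=\bq\times\bt,\qquad \Delta=\bq\cdot S^\dagger\bq,\\
f=\bp\cdot\bq,\qquad g=\bp\cdot\bM,\qquad \bk=r\bp+\bq\times\bM,\\
(F_1,F_2,F_3)=r\bv-\bq\times S\bv,\qquad F_4=-(r^2+\Delta).
\end{gather*}
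The scheme $\Sigma^{14}_{\mA}\subset\mA^{18}$ is defined by the nine equations
\begin{equation}\label{eq:key}
f=g=0,\qquad \bk=\bm0,\qquad up_i=F_i\quad(1\le i\le4),
\end{equation}
and $\Sigma^{13}_{\mA}\subset\mA^{17}$ is its slice $s_{33}=1$.
\end{defn}

\subsection{Main theorem}
Fix one of the classes in Tables~\ref{tab:wt} and~\ref{tab:X}. These tables, including the numbering of \cite{GRDB}, reproduce the data of \cite{Tak1}. Put $n=14$ for No.~24078 and $n=13$ otherwise, and let $\Sigma=\Sigma^n_{\mA}\subset\mA^{n+4}$. Table~\ref{tab:wt} gives the weights $w$ of the coordinates other than the $s_{ij}$. The weights of $(s_{11},s_{12},s_{13},s_{22},s_{23})$ are $(4,3,2,2,1)$ if $w(p_1)<w(p_2)$, and $(2,2,1,2,1)$ if $w(p_1)=w(p_2)<w(p_3)$. For No.~24078 all six $s_{ij}$ have weight one.

Let $\Sigma_{\mP}$ be the weighted projectivization of $\Sigma$. We consider
\[
X=\Sigma_{\mP}\cap\{G_1=\dots=G_{n-4}=0\},
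\]
where the $G_i$ are homogeneous of the weights given in Table~\ref{tab:X}. These are the weights of $\mA^{n+4}$ that remain when those of $\mP_X$ are deleted. We call $X$ \emph{quasi-smooth} if $X^\circ$, its affine cone minus the origin, is smooth of dimension four. The \emph{numerical data} of $X$ are its Fano index, genus, basket and Hilbert numerator. In baskets, $\alpha_\beta$ stands for $\frac1\alpha(1,\beta,\alpha-\beta)$, and $\alpha$ stands for $\alpha_1$. For a coordinate $\zeta$, the \emph{$\zeta$-point} is the point at which all other coordinates vanish.

\begin{thm}[Takagi]\label{thm:main}
In each of the $24$ classes the following hold.
\begin{itemize}
\item[(1-1)] A general $X$ is quasi-smooth and has $\ac_X=4$. Every $X$ with these two properties is a prime $\mQ$-Fano threefold with the numerical data of its class, and $\Cl X=\mZ K_X$.
\item[(1-2)] Outside Nos.~360 and 1218, the projection of $\Sigma_{\mP}$ from the $u$-point induces a Type I Tom projection of every such $X$.
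\item[(1-3)] In No.~1218, both $\frac15(1,2,3)$-points of every such $X$ are centres of Type I Tom projections.
\item[(1-4)] In No.~360, the unique $\frac17(1,2,5)$-point of every such $X$ is the $p_1$-point. A projection of $\Sigma_{\mP}$ centred there maps $X$ birationally onto a complete intersection $(14,16)\subset\mP(1,4,5,6,7,8)$.
\item[(2)] For general $X$, a general $T\in|{-K_X}|$ is a quasi-smooth $K3$ surface with Du Val singularities of type $A$. We have $\Sing T=\Sing X$, and $T$ has type $\frac1\alpha(\beta,-\beta)$ where $X$ has type $\frac1\alpha(1,\beta,-\beta)$.
\end{itemize}
\end{thm}

\begin{table}[ht]
\caption{Weights of coordinates}\label{tab:wt}
\footnotesize
$\begin{array}{|r|cccccc||r|cccccc|}\hline
\text{No.}&\bp&p_4&\bq&r&u&\bt&\text{No.}&\bp&p_4&\bq&r&u&\bt\\\hline
360&7,8,9&6&6,5,4&7&8&5,4,3& 1413&4,4,5&3&3,3,2&4&5&3,3,2\\
393&6,7,8&5&6,5,4&7&9&5,4,3& 2422&2,3,4&3&4,3,2&5&7&3,2,1\\
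569&5,6,7&3&5,4,3&6&9&6,5,4& 4850&4,5,6&1&6,5,4&7&13&7,6,5\\
574&5,6,7&5&5,4,3&6&7&4,3,2& 4938&3,4,5&1&5,4,3&6&11&6,5,4\\
642&4,5,6&3&6,5,4&7&11&5,4,3& 5202&2,3,4&1&4,3,2&5&9&5,4,3\\
644&4,5,6&4&6,5,4&7&10&4,3,2& 5859&1,2,3&2&4,3,2&5&8&3,2,1\\
1091&6,7,8&5&6,5,4&7&9&5,4,3& 5866&2,2,3&1&3,3,2&4&7&3,3,2\\
1181&3,4,5&2&6,5,4&7&12&5,4,3& 6860&2,2,3&1&2,2,1&3&5&3,3,2\\
1185&4,5,6&2&4,3,2&5&8&6,5,4& 6865&2,2,3&2&2,2,1&3&4&2,2,1\\
1186&4,5,6&3&4,3,2&5&7&5,4,3& 11004&1,2,3&1&3,2,1&4&7&4,3,2\\
1218&4,5,6&5&4,3,2&5&5&3,2,1& 16227&1,1,2&1&2,2,1&3&5&2,2,1\\
1253&4,4,5&3&4,4,3&5&7&3,3,2& 24078&1,1,1&1&1,1,1&2&3&1,1,1\\\hline
\end{array}$
\end{table}

\begin{table}[ht]
\caption{The threefolds $X$ (exponents denote repetitions)}\label{tab:X}
\footnotesize
$\begin{array}{|r|l|l|l|}\hline
\text{No.}&\mP_X&\text{basket}&\text{weights of the }G_i\\\hline
360&\mP(1,4,5,6,7^2,8,9)&4,4,6,7_2&2^2,3^2,4^2,5,6,8\\
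393&\mP(1,4,5^2,6,7,8,9)&2,5,5_2,9_4&2^2,3^2,4^2,5,6,7\\
569&\mP(1,3,4,5^2,6,7,9)&3,3,5_2,9_4&2^2,3^2,4^2,5,6^2\\
574&\mP(1,3,4,5^2,6,7^2)&3,5,5_2,7_3&2^3,3^2,4^2,5,6\\
642&\mP(1,3,4^2,5,6,7,11)&2,3,4,11_4&2^2,3^2,4^2,5^2,6\\
644&\mP(1,3,4^2,5,6,7,10)&2,4,4,10_3&2^3,3,4^3,5,6\\
1091&\mP(1,2,5,6,7^2,8,9)&2,2,7,9_2&2,3^2,4^3,5^2,6\\
1181&\mP(1,2,3,4,5^2,7,12)&2,4,12_5&2^2,3^2,4^3,5,6\\
1185&\mP(1,2,3,4,5^2,6,8)&2,2,2,5,8_3&2^3,3,4^3,5,6\\
1186&\mP(1,2,3,4,5^2,6,7)&2,2,3,5,7_2&2^2,3^3,4^3,5\\
1218&\mP(1,2,3,4,5^3,6)&2,2,5,5_2,5_2&1,2^3,3^2,4^2,5\\
1253&\mP(1,2,3,4^2,5^2,7)&2,2,4,4,7_2&1,2^3,3^3,4^2\\
1413&\mP(1,2,3^2,4^2,5^2)&2,2,3,3,4,5_2&1,2^4,3^3,4\\
2422&\mP(1,2^2,3^2,4,5,7)&2,2,2,2,3,7_2&1,2^3,3^3,4^2\\
4850&\mP(1^2,4,5,6^2,7,13)&2,13_6&2^2,3,4^2,5^2,6,7\\
4938&\mP(1^2,3,4,5^2,6,11)&3,11_5&2^2,3^2,4^3,5,6\\
5202&\mP(1^2,2,3,4^2,5,9)&2,2,9_4&2^3,3^3,4^2,5\\
5859&\mP(1^2,2^2,3^2,5,8)&2,2,8_3&1,2^4,3^2,4^2\\
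5866&\mP(1^2,2^2,3^2,4,7)&2,2,2,7_3&1,2^5,3^3\\
6860&\mP(1^2,2^3,3^2,5)&2,2,2,2,5_2&1^2,2^5,3^2\\
6865&\mP(1^2,2^3,3^2,4)&2,2,2,2,2,4&1^2,2^7\\
11004&\mP(1^3,2,3^2,4,7)&7_3&1,2^4,3^2,4^2\\
16227&\mP(1^4,2^2,3,5)&5_2&1^3,2^6\\
24078&\mP(1^6,2,3)&3&1^{10}\\\hline
\end{array}$
\end{table}

\begin{rem}
The Pfaffian form of the equations, the charts $p_i\ne0$ and $u\ne0$, the symmetries of $\Sigma$, the two projections and the idea of passing from $X$ to $T$ all come from \cite{Tak1}. The depth argument in Proposition~\ref{prop:CM} is the easy half of Kustin--Miller unprojection \cite{KM,PR}. Proposition~\ref{prop:Lef} adapts the proof of the Lefschetz theorem in \cite{AF}; compare \cite[\S9]{FL}. Checking nonsingularity by Bertini's theorem on a projection of smaller codimension is a method used in \cite{BKR,BG}.
\end{rem}

\subsection{Structure of the paper}
Section~\ref{sec:key} establishes the properties of $\Sigma$ that we need, including the Lefschetz statement. Section~\ref{sec:red} reduces (1-1) and (2) to the existence of one surface in each class. Section~\ref{sec:proof} constructs these surfaces. Section~\ref{sec:proj} proves (1-2)--(1-4).

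\section{\bf Affine varieties $\Sigma^{14}_{\mA}$ and $\Sigma^{13}_{\mA}$}\label{sec:key}

\subsection{Unprojection from the Tom format}
Let $\Tom=\operatorname{Spec}B\subset\mA^{n+3}$ be defined by $f,g,\bk$, which do not involve $u$. These are the $4\times4$ Pfaffians of the skew-symmetric $5\times5$ matrix with upper triangle
\begin{equation}\label{eq:Pf}
\begin{pmatrix}q_3&-q_2&q_1&r\\&p_1&p_2&m_3\\&&p_3&-m_2\\&&&m_1\end{pmatrix}.
\end{equation}
Since $\bp\times\bk=g\bq-f\bM$, the three equations $f,g,k_i$ suffice where $p_i\ne0$ $(i\le3)$.

\begin{lem}\label{lem:Tom}
$B$ is a Cohen--Macaulay domain of dimension $n$, and $p_4F_i=p_iF_4$ in $B$.
\end{lem}

\begin{proof}
Where $p_4\ne0$ we may use $\bM$ in place of $\bt$ as coordinates. This part of $\Tom$ is therefore the product of $\mA^{n-8}\times\mC^*$ with the seven-dimensional cone over $G(2,5)$. The part $p_4=0$, $\bp\ne\bm0$ is given by $\bp\cdot\bq=\bp\cdot S\bp=0$ with $r$ determined, and the part $p_4=0$, $\bp=\bm0$ is an affine space. Both have dimension $n-1$. So the Pfaffian ideal has codimension three, and $B$ is Cohen--Macaulay by \cite{BE}. By unmixedness $p_4$ is not a zero divisor, so $B$ is a domain.

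Let $A$ be the operator $\bq\times{}$, with $\bq\neq\bm0$. Then $AS$ has image in $\bq^\perp$ and trace zero, and its adjugate $S^\dagger\bq\,{}^t\bq$ has trace $\Delta$. By Cayley--Hamilton, $(AS)^2=-\Delta$ on $\bq^\perp$. On $\Tom$ we have $\bp\in\bq^\perp$ and $(r+AS)\bp=-p_4\bv$. Applying $r-AS$ gives $(r^2+\Delta)\bp=-p_4(F_1,F_2,F_3)$.
\end{proof}

Hence the projection $\Sigma\to\Tom$ is an isomorphism away from $\bp=\bm0$, $p_4=0$. In particular,
\begin{equation}\label{eq:ci}
\Sigma\cap\{\bp\ne\bm0\}\simeq\{f=g=0,\ \bp\ne\bm0\}\subset\mA^{n+2},
\end{equation}
and $r,u$ are regular functions on the right-hand side. Put $h=\bv\cdot S\bv=\sum_{i\le3}t_iF_i$. On $\Sigma\cap\{\bp=\bm0\}$ we have
\begin{equation}\label{eq:p0}
p_4\bv=\bm0,\qquad h=0,\qquad up_4=F_4.
\end{equation}

\begin{prop}\label{prop:CM}
$\Sigma$ is integral and Cohen--Macaulay of dimension $n$, and $\Sigma\cap\{p_1=p_2=0\}$ has dimension at most $n-2$.
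\end{prop}

\begin{proof}
Let $J=(p_1,\dots,p_4)B[u]$. Both $B[u]$ and $B[u]/J$ are Cohen--Macaulay, of dimensions $n+1$ and $n$, so $J$ is a maximal Cohen--Macaulay module. By Lemma~\ref{lem:Tom}, the ideal of $\Sigma$ in $B[u]$ is $(u-F_4/p_4)J$, which is isomorphic to $J$. The depth lemma now shows that $\Sigma$ is Cohen--Macaulay of pure dimension $n$.

The locus $p_1=p_2=0$ has three pieces, each of dimension at most $n-2$. If $p_3\ne0$, then $q_3=s_{33}p_3+p_4t_3=0$ and $r,u$ are determined. If $\bp=\bm0$ and $p_4\ne0$, then $\bv=\bm0$, which has codimension two, and $u$ is determined. If $\bp=\bm0$ and $p_4=0$, then $h=F_4=0$, where $h$ is a nonzero polynomial free of $r$ and $-F_4$ is monic in $r$. The complement of this locus is open in $\Tom$, so $\Sigma$ is integral by unmixedness.
\end{proof}

\subsection{Charts and singular locus}
The nonempty set $\Sigma\cap\{u\ne0\}$ is closed in the graph $\{p_i=F_i/u\}$, which is smooth and irreducible of dimension $n$. So the two coincide. This graph, and hence its closure $\Sigma$, is preserved by the automorphisms
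\begin{equation}\label{eq:theta}
\theta_\lambda\colon(\bp,p_4,r)\mapsto(\bp+\lambda\bv,\ p_4-2\lambda r-\lambda^2u,\ r+\lambda u)\qquad(\lambda\in\mC),
\end{equation}
which fix the other coordinates.

\begin{lem}\label{lem:sing}
The open set $U=\Sigma\cap\{(p_1,p_2)\ne(0,0)\}$ is smooth and homotopy equivalent to the $3$-sphere. Moreover $\dim\Sing\Sigma\le n-4$.
\end{lem}

\begin{proof}
Fix $\bp,p_4,\bt$ with $(p_1,p_2)\ne(0,0)$. Then $f=0$ is a nontrivial linear equation for $\bq$, and $g=0$ is a nontrivial affine-linear equation for $S$. By \eqref{eq:ci}, $U$ is an affine space bundle over $(\mA^2\setminus0)\times\mA^5$.

At a point with $p_1=p_2=0\ne p_3$ we have $\partial f/\partial q_3\ne0=\partial g/\partial q_3$. Also $\partial g/\partial s_{33}=p_3^2$ if $n=14$, and $\partial g/\partial p_3=p_3$ if $n=13$. So $\Sigma$ is smooth there too, and $\Sing\Sigma\subset\{\bp=\bm0,\,u=0\}$. Invariance under $\theta_\lambda$ forces $\bv=\bm0$ on $\Sing\Sigma$. Thus the part of $\Sing\Sigma$ with $p_4=0$ lies in $\{\bp=\bv=\bm0,\ p_4=u=F_4=0\}$, which has dimension $n-4$. The part with $p_4\ne0$ has codimension seven, by the description in the proof of Lemma~\ref{lem:Tom}.
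\end{proof}

\subsection{A Lefschetz theorem}
We use the singular form of the Andreotti--Frankel theorem: a complex affine variety of dimension $n$ has the homotopy type of a CW complex of dimension at most $n$ \cite{Ka,Ha}.

If $X$ is quasi-smooth, then the $G_i$ form a regular sequence with regular quotient at each point of $X^\circ$. So $\Sigma$ is smooth along $X^\circ$.

\begin{prop}\label{prop:Lef}
If $X$ is quasi-smooth, then $H^2(X^\circ,\mZ/\nu)=0$ for every prime $\nu$.
\end{prop}

\begin{proof}
All coefficients are $\mZ/\nu$. Let $L$, $K$ and $Z$ be the intersections of $\Sigma$, $X^\circ$ and $\Sigma\setminus U$ with the unit sphere of $\mA^{n+4}$. Then $L$ is a compact polyhedron of dimension $2n-1$, and an oriented manifold near $K$. By duality and excision, $H^2(X^\circ)=H^2(K)\simeq H_{2n-3}(L,L\setminus K)$. So it suffices to show that $H_{2n-4}(L\setminus K)$ and $H_{2n-3}(L)$ vanish.

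The space $L\setminus K$ is homotopy equivalent to the union of the $n-4$ affine open sets $\Sigma\cap\{G_i\ne0\}$. Their intersections are affine as well. By Mayer--Vietoris, the union has no homology in degrees above $n+(n-4)-1=2n-5$.

By Proposition~\ref{prop:CM}, $Z$ has real dimension at most $2n-5$. Hence $H_{2n-3}(L)$ injects into $H_{2n-3}(L,Z)$. By Lefschetz duality this group is $H^2(L\setminus Z)=H^2(U)$, which is zero by Lemma~\ref{lem:sing}.
\end{proof}

\section{\bf Reduction to one surface}\label{sec:red}

\subsection{Canonical divisors}
By a \emph{surface section} we mean $T=\Sigma_{\mP}\cap\{G_1=\dots=G_{n-4}=x_0=0\}$, where $w(x_0)=1$ and the linear parts of $G_1,\dots,G_{n-4},x_0$ are independent. We write $R_X$ and $R_T$ for the coordinate rings of the affine cones. In the quasi-smooth case these rings are Cohen--Macaulay with an isolated singularity, of dimensions four and three. They are therefore normal domains, and $H^1(\sO_X)=H^1(\sO_T)=0$.

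The equations \eqref{eq:key} have no linear terms. So $R_X$ has exactly eight minimal generators if and only if the linear parts of the $G_i$ are independent, and then their weights are those of $\mP_X$. For $R_T$ one generator of weight one is removed.

The Poincar\'e residue on the complete intersection \eqref{eq:ci} is a nowhere vanishing $n$-form. Since $\{\bp=\bm0\}$ has codimension at least two, it extends without zeros to the smooth locus of $\Sigma$. Its weight is the sum of the weights of $\mA^{n+4}$ minus
\[
\delta=w(f)+w(g)+w(r)+w(u)=w(p_1)+w(p_2)+w(p_3)+w(p_4)+2w(u).
\]
The second equality follows from the homogeneity of $k_1$ and of $up_4-F_4$. In every class the weights of $\mP_X$ add up to $\delta+1$. By adjunction, in the quasi-smooth case
\begin{equation}\label{eq:form}
X^\circ\text{ and }T^\circ\text{ carry nowhere vanishing top forms of weights $1$ and $0$.}
\end{equation}

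\begin{lem}\label{lem:K3}
A quasi-smooth surface section $T$ is a $K3$ surface. If a point of $T^\circ$ has stabilizer $\mu_\alpha$ in $\mC^*$ with $\alpha>1$, then its image has type $\frac1\alpha(\beta,-\beta)$ with $\beta$ prime to $\alpha$. All other points of $T$ are smooth.
\end{lem}

\begin{proof}
By \eqref{eq:form}, $\mu_\alpha$ acts on the tangent space with determinant one. It fixes the direction of the orbit, so its weights are $0,\beta,-\beta$. If $\gamma=\gcd(\alpha,\beta)>1$, then $\mu_\gamma$ acts trivially near the point, hence on the irreducible variety $T^\circ$. This is impossible, because the weights of the minimal generators of $R_T$ have no common factor. So the action is free outside finitely many orbits, and \eqref{eq:form} gives $K_T=0$.
\end{proof}

\subsection{From the surface to the threefolds}
For a surface we let $\alpha_\beta$ stand for $\frac1\alpha(\beta,-\beta)$.

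\begin{prop}\label{prop:red}
Suppose that a class has one quasi-smooth surface section whose singularities are those listed in Table~\ref{tab:X}. Then {\rm(1-1)} and {\rm(2)} hold for this class.
\end{prop}

\begin{proof}
Replace each $G_i$ by $G_i-c_ix_0^{w(G_i)}$ with $c_i\in\mC$ general. This does not change $T$. The slice $X^\circ\cap\{x_0=1\}$ becomes a general fibre of $(G_i)\colon\Sigma\cap\{x_0=1\}\to\mA^{n-4}$. It misses the singular locus of the source, which has dimension at most $n-5$, and so it is smooth. Along $x_0=0$, the scheme $X^\circ$ is smooth because its Cartier divisor $T^\circ$ is. Thus $X$ is quasi-smooth.

Quasi-smoothness and independence of linear parts are Zariski open conditions on $(G_i,x_0)$. So they hold for a general pair $(X,T)$. For any such pair, the points with nontrivial stabilizer lie on $x_0=0$, and $x_0$ is a local coordinate there. By Lemma~\ref{lem:K3}, $X$ has terminal points $\frac1\alpha(1,\beta,-\beta)$ exactly where $T$ has points $\frac1\alpha(\beta,-\beta)$.

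The tuples $(G_i)$ for which $X$ is quasi-smooth form a connected open set. Over it, the links $K$ of the cones form a proper submersion with a fibrewise circle action. By Ehresmann's theorem, applied with an invariant connection, this family is equivariantly locally trivial. So the number of non-free orbits, their stabilizers and the characters of their tangent spaces are constant. Hence every quasi-smooth $X$ has the basket of Table~\ref{tab:X}.

Since $\mC^*$ acts freely in codimension one, \eqref{eq:form} gives $-K_X=\sO_X(1)$, and the normal ring $R_X$ is the anticanonical ring. This proves (2). It also shows that $\ac_X=4$ exactly when the linear parts of the $G_i$ are independent.

The group $\Cl X$ is finitely generated, because $X$ has rational singularities and $H^1(\sO_X)=0$. We have $\Cl X/\mZ K_X\simeq\Cl R_X=\Pic X^\circ$. For each prime $\nu$, the Kummer sequence embeds $\Pic X^\circ/\nu$ in $H^2(X^\circ,\mZ/\nu)$, which is zero by Proposition~\ref{prop:Lef}. Therefore
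\begin{equation}\label{eq:UFD}
\Cl X=\mZ K_X,\quad\text{and $R_X$ is factorial.}
\end{equation}
So $X$ is prime, of Fano index one. When $\ac_X=4$, the genus $h^0(-K_X)-2$ is read from $\mP_X$. By orbifold Riemann--Roch, the genus and the basket determine the Hilbert series \cite[\S4.6]{ABR}. Together with $\mP_X$ they determine the Hilbert numerator.
\end{proof}

\section{\bf Proof of Theorem~\ref{thm:main} (1-1) and (2)}\label{sec:proof}

\subsection{Strategy}
We construct the surface required by Proposition~\ref{prop:red}. Take $\mA^7$ with coordinates $p_1,\dots,p_4,x,r,u$ in $18$ classes. In the other six classes, a coordinate $y$ replaces $r$ (or replaces $u$, in No.~360). Set
\[
S=\operatorname{diag}(s_1,s_2,s_3),\qquad s_3=1\text{ except in No.~24078},
\]
and substitute for the remaining coordinates of $\mA^{n+4}$ the polynomials in Tables~\ref{tab:18} and~\ref{tab:6}. The entries of $\bq$ are taken as printed. Every monomial in $\bt$, in the $s_i$, and in the substitute for $r$ or $u$ receives an independent general coefficient. We omit nonzero coefficients from the notation, also in formulas derived from the tables.

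Each of $x$ and $y$ occurs by itself as an entry. The weights of $\mA^7$ are those of $\mP_X$ with one $1$ removed. So the substitution embeds $\mA^7$ in $\mA^{n+4}$ as a graph, and its intersection with $\Sigma$ is the cone over a surface section $T$. To prove that $T$ is quasi-smooth, it is enough to find four equations with independent differentials at each point of $T^\circ$. We count points up to the action of $\mC^*$.

In this section $W$ denotes $\{f=g=0,\ \bp\ne\bm0\}$ in the space with coordinates $p_1,\dots,p_4,x$ (and $y$, if present). By \eqref{eq:ci}, $r$ and $u$ are functions on $W$. Up to a scalar,
\[
g=s_1p_1^2+s_2p_2^2+s_3p_3^2+p_4(p_1t_1+p_2t_2+p_3t_3)
\]
is a general linear combination of its monomials. A \emph{base point of $g$} is a point of $\{f=0,\ \bp\ne\bm0\}$ at which all these monomials vanish. It satisfies $p_3=0$. If $\{f=0\}$ has only finitely many singular points, then by Bertini's theorem $W$ is smooth outside the base points of $g$.

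Whenever the $u$-point lies on $T$, it is a quasi-smooth point. Indeed the $F_i$ vanish there to second order, so $d(up_i-F_i)=u\,dp_i$ for $1\le i\le4$.

\subsection{Case of two equations}\label{sub:18}
In the $18$ classes of Table~\ref{tab:18} we put $w(x)=w(u)-w(r)$. Here $T^\circ\cap\{\bp\ne\bm0\}\simeq W$.

\begin{table}[ht]
\caption{The surfaces in $18$ classes}\label{tab:18}
\footnotesize\renewcommand{\arraystretch}{1.2}
$\begin{array}{|c|r|l|l|l||l|l|}\hline
&\text{No.}&\bq&\bt&s_1,\ s_2&\bv\text{ on }\bp=\bm0&h\text{ on }\bp=\bm0,\,p_4=0\\\hline
\text{(a)}&1091&p_1,p_4,x^2&p_4,x^2,0&x^2,\ x&x^4,\ p_4x^2,\ p_4^2&x^{10}\\
&1181&p_1^2,x,p_4^2&x,p_4^2,0&p_2,\ p_4&p_4^4,\ p_4^2x,\ x^2&x^4\\
&1185&p_1,x,p_4&x^2+p_4^3,0,p_4^2&p_1,\ p_4&p_4^2x,\ p_4t_1,\ xt_1&x^6\\
&1186&p_1,p_4,x&p_4x,x^2,p_4&p_1+x^2,\ x&p_4^2+x^3,\ p_4x^2,\ p_4^2x&x^8\\
&2422&p_1^2,p_4,x&p_4,x,0&p_1^2+x^2,\ x&x^2,\ p_4x,\ p_4^2&x^6\\
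&5859&p_1^4,x,p_4&x,p_4,0&p_1^4,\ p_4&p_4^2,\ p_4x,\ x^2&x^4\\\hline
\text{(b)}&642&p_4^2,p_2,x&0,x,p_4&p_1+x,\ 0&x^2,\ p_4^3,\ p_4^2x&x^5\\
&644&x^2,p_2,p_4&p_4,x,0&p_1,\ 0&p_4x,\ p_4^2,\ x^3&x^6\\
&4850&x,p_2,p_4^4&p_4^7,x,0&p_1,\ 0&p_4^4x,\ p_4^{11},\ x^2&x^4\\
&4938&x,p_2,p_4^3&p_4^6,x,0&p_2,\ 0&p_4^3x,\ p_4^9,\ x^2&x^4\\
&5202&x,p_2,p_4^2&p_4^5,x,0&p_1^2,\ 0&p_4^2x,\ p_4^7,\ x^2&x^4\\
&6860&x,p_2,p_4&0,p_4^3,x&p_1,\ x&p_4^4,\ x^2,\ p_4^3x&x^5\\
&6865&p_4,p_2,x&x^2,p_4,0&p_1,\ x^2&p_4x,\ x^3,\ p_4^2&x^8\\
&11004&x,p_2,p_4&p_4^4,x,0&p_1^4,\ 0&p_4x,\ p_4^5,\ x^2&x^4\\
&16227&x,p_2^2,p_4&p_4^2,x,0&p_1^2,\ 0&p_4x,\ p_4^3,\ x^2&x^4\\
&24078&x,p_2,p_4&p_4,x,0&p_1,\ 0;\ s_3=p_3+x&p_4x,\ p_4^2,\ x^2&x^5\\\hline
\text{(c)}&1253&x^2,p_1,p_4&p_4,p_4,x&x,\ x&p_4^2,\ p_4^2+x^3,\ p_4x^2&x^7\\
&5866&x,p_3,p_4^2&p_4^3,x,0&p_1,\ p_2&p_4^2x,\ p_4^5,\ x^2&x^4\\\hline
\end{array}$
\end{table}

Suppose first that $\bp=\bm0$. The table shows that $\bv\ne\bm0$ whenever $p_4\ne0$. So \eqref{eq:p0} gives $p_4=0$, then $x=0$ from $h=0$, and then $r=0$ from $F_4=0$. Only the $u$-point remains.

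It remains to show that $W$ is smooth. Write $\{\xi,\eta\}=\{p_4,x\}$ in a suitable order.

\smallskip\noindent\emph{Group} (a). Here $f=p_1^i+p_2\xi+p_3\eta^j$ with $i\ge2$, so $\{f=0\}$ is singular at most at the $p_3$-point. Also $s_2=\eta$, and $g$ contains one of $p_1\xi^2$, $p_1^2p_2$ or a power of $p_1$. At a base point, $p_1\ne0$ would give $p_2\xi\ne0$, and this monomial would not vanish. So $p_1=0$ and $p_2\ne0$, whence $\xi=\eta=0$. At this point $df=p_2\,d\xi$ and $dg=p_2^2\,d\eta$ are independent.

\smallskip\noindent\emph{Group} (b). Here $f=p_1\xi^i+p_2^l+p_3\eta^j$ with $l\ge2$ and $\min(i,j)=1$, so $\{f=0\}$ has at most one singular point. Outside No.~4938, $g$ contains a power of $p_1$. Since $p_1=p_3=f=0$ implies $p_2=0$, there is no base point. In No.~4938, $g$ contains $p_1^2p_2$ and $p_1p_4^7$, so the only base point is the $p_1$-point. There $df=p_1\,dx$ and $dg=p_1^2\,dp_2$.

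\smallskip\noindent\emph{Group} (c). After a change of the coordinate $p_2$, the polynomial $f$ is a quadric of rank four, with one singular point. In No.~5866, $g$ contains $p_1^3$ and $p_2^3$, so there is no base point. In No.~1253, a base point has $x=p_4=p_1p_2=0$. There $df=d(p_1p_2)$ and $dg=(p_1^2+p_2^2)\,dx$ are independent.

\smallskip
So $T$ is quasi-smooth in these $18$ classes.

\subsection{Case of three equations}\label{sub:6}
In the six classes of Table~\ref{tab:6}, $T^\circ\cap\{\bp\ne\bm0\}$ is the hypersurface $\ell=0$ in $W$. The equation $\ell$ is a general linear combination of the function $r$ (or $u$) and the monomials substituted for it.

\begin{table}[ht]
\caption{The surfaces in six classes}\label{tab:6}
\footnotesize\renewcommand{\arraystretch}{1.2}\setlength{\arraycolsep}{3pt}
$\begin{array}{|r|c|l|l|l|l||l|l|}\hline
\text{No.}&w(x),w(y)&\bq&\bt&s_1,\ s_2&\ell=0&\bv\text{ on }\bp=\bm0&h,\ F_4\text{ on }\bp=\bm0,\,p_4=0\\\hline
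360&4,5&p_4,y,x&y,x,0&x,\ 0&u=p_2+x^2&x^2,\ xy,\ p_4x+y^2&x^5+y^4,\ \ r^2+xy^2\\
393&4,5&p_1,y,x&p_4+y,x,0&x,\ 0&r=p_2&x^2,\ xt_1,\ yt_1&x^5+y^4,\ \ xy^2\\
569&5,4&x,y,p_4&p_4^2,x,0&y,\ 0&r=p_2+p_4^2&p_4x,\ p_4^3,\ x^2+p_4^2y&x^4,\ \ y^3\\
574&3,4&p_4,y,x&y,x,0&y,\ 0&r=p_2+x^2&x^2,\ xy,\ p_4x+y^2&x^4y+y^4,\ \ x^4+y^3\\
1218&2,3&p_1,y,x&y,x,0&p_1+x^2,\ 0&r=p_2+p_4&x^2,\ xy,\ y^2&x^6+y^4,\ \ x^2y^2\\
1413&2,3&p_4,y,x&y,p_4,0&x,\ x&r=p_1+p_2+x^2&p_4x,\ xy,\ p_4^2+y^2&x^3y^2+y^4,\ \ x^4+xy^2\\\hline
\end{array}$
\end{table}

\smallskip\noindent\textbf{Step 1. $W$ has finitely many singular points.}
The polynomial $f$ is either a nondegenerate quadric or $p_1^2+p_2y+p_3x$. So $df\ne0$ on $\bp\ne\bm0$, and only the base points of $g$ need attention.

In No.~1413 a base point has $x=p_2p_4=0$. Then $p_4f=0$ gives $p_1p_4=0$, so $p_4=0$ and $p_2y=0$. We have $\partial f/\partial x=0$ and $\partial g/\partial x=p_1^2+p_2^2$. The latter vanishes at only two base points.

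In the other five classes,
\[
f=p_1q_1+p_2y+p_3q_3,\qquad g=p_3^2+s_1p_1^2+p_1p_4t_1+p_2p_4x.
\]
At a base point with $p_1=0$ we have $p_2\ne0$ and $y=0$. Then $df$ involves $dy$, while $dg=p_4t_1\,dp_1+p_2\,d(p_4x)$ does not, and $dg\neq0$ unless $p_4=x=0$. So only the $p_2$-point can be singular.

A base point with $p_1\ne0$ does not occur in No.~1218, where $g$ contains $p_1^3$. In the other four classes it has $s_1=p_4=0$. (In Nos.~360 and 574, use $p_4y=0$ and $p_4f=0$.) If $s_1=x$, then $\partial f/\partial x=0\ne\partial g/\partial x$. If $s_1=y$, then $q_1=0$ and
\[
df=p_1\,dq_1+p_2\,dy+q_3\,dp_3,\qquad dg=p_1^2\,dy+p_2q_3\,dq_1.
\]
These are independent: look at $dp_3$ if $q_3\ne0$, and at $dq_1$ if $q_3=0$.

\smallskip\noindent\textbf{Step 2. The locus $\bp\ne\bm0$.}
By Step~1 and Bertini's theorem, $T^\circ$ is smooth outside the base locus of $\ell$. On that locus $p_2=0$. Since $t_3=0$, the equation $g=0$ then forces $p_1\ne0$. So the base locus is empty in No.~1413.

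In Nos.~360, 569 and 574, the base conditions and $f=0$ give $p_4=x=0$. The remaining equations give $y=p_3=0$. Indeed, in No.~360 we have $g=p_3^2$, $k_1=rp_1$ and $0=up_1=F_1=y^3$. In the other two classes we have $k_1=yp_3$ and $g=p_3^2+yp_1^2$. So the base locus is the $p_1$-point. There the differentials of $f,g,k_1,up_1-F_1$ are nonzero multiples of $dq_1,ds_1,dr,du$, which are independent by Table~\ref{tab:6}.

In Nos.~393 and 1218 we show that $T^\circ$ is smooth along all of $\{p_2=0,\ p_1\ne0\}$. There $f=p_1^2+p_3x$, so $p_3x\ne0$. The Jacobian of $f$ and $k_1=rp_1+yp_3+p_4x^2$ with respect to $(x,y)$ is $p_3^2\ne0$. The coefficients of $s_1$ occur in neither $f$ nor $k_1$, and the monomials of $s_1p_1^2$ do not vanish. So Bertini's theorem applies to $g$ on the smooth part of $\{f=k_1=0\}$.

\smallskip\noindent\textbf{Step 3. The locus $\bp=\bm0$, $p_4=0$.}
Here $h=F_4=0$. Outside No.~360, the last column of Table~\ref{tab:6} gives $x=y=0$, which is the $u$-point. (In Nos.~574 and 1413 we use that the coefficient of $x^2$ in $r$ is general and does not occur in $h$.) In No.~360 it gives $xy\ne0$, hence $u\ne0$. In that class no $F_i$ involves $\bp$, and $F_4$ does not involve $p_4$. So the Jacobian of the $up_i-F_i$ with respect to $p_1,\dots,p_4$ is $u^4\ne0$.

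\smallskip\noindent\textbf{Step 4. The locus $\bp=\bm0$, $p_4\ne0$.}
Here $\bv=\bm0$, which is impossible in No.~569. In the other classes it leaves the points listed below, and $r=0$ at all of them except in No.~1218. At such a point
\[
df=\bq\cdot d\bp,\qquad dg=p_4\,\bt\cdot d\bp,\qquad d\bk=r\,d\bp+\bq\times S\,d\bp+p_4\,d\bv.
\]
The third column gives three independent forms in the span of these differentials.
\begin{equation}\label{eq:pts}
\begin{array}{|r|l|l|c|c|}\hline
\text{No.}&\text{points}&\text{forms}&\zeta&\text{type}\\\hline
360&x=y=0&dp_1,\ dp_3,\ dx&&6\\
393&x=y=0&dp_1,\ dx,\ dy&p_2&5_2\\
393&x=t_1=0&dp_2,\ dp_3,\ dt_1&p_1&5\\
574&x=y=0&dp_1,\ dp_3,\ dx&p_2&5\\
1218&x=y=0&dp_1,\ dp_2,\ dp_3&x&5_2\\
1413&x=v_3=0&p_4dp_1+y\,dp_2,\ \ y\,dp_3+p_4^2dx,\ \ dv_3&&3,3\\\hline
\end{array}
\end{equation}
A fourth is $d(up_4-F_4)$, which involves $du$; in No.~360 it equals $p_4\,dp_2$. So $T$ is quasi-smooth in these six classes too. The last two columns are explained next.

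\subsection{Baskets}
By Lemma~\ref{lem:K3} we have only to find the points with nontrivial stabilizer $\mu_\alpha$. For $\alpha=2,3,4,6$ the type is determined by $\alpha$. For other $\alpha$ it suffices to find one coordinate $\zeta$, of weight not divisible by $\alpha$, such that $\partial/\partial\zeta$ is tangent to $T^\circ$. Then $\beta\equiv\pm w(\zeta)$.

At the $u$-point, which lies on $T$ except in No.~360, take $\zeta=x$. This gives the last entry of each of those $23$ baskets in Table~\ref{tab:X}. The other singular points with $\bp=\bm0$ are those of \eqref{eq:pts}, where $\zeta$ and the type are recorded.

Where $\bp\ne\bm0$, the stabilizer depends only on the coordinates of $W$. For each prime, set to zero the coordinates whose weights it does not divide, and solve $f=g=0$ (and $\ell=0$, if present). Table~\ref{tab:bas} lists the resulting equations and the types of their solutions with $\bp\ne\bm0$. Points are named by their coordinates on $W$. There are no solutions in Nos.~11004, 16227 and 24078. At every point of index $5$ or $7$ in this table we have $\bq=\bM=\bm0$, so we may take $\zeta=p_3$.

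\begin{table}[ht]
\caption{Singular points with $\bp\ne\bm0$}\label{tab:bas}
\footnotesize\renewcommand{\arraystretch}{1.2}
$\begin{array}{|r|ll|l|}\hline
\text{No.}&\text{even index}&&\text{odd index}\\\hline
360&p_4x=p_2(p_2+x^2)+x^4=0&4,4&p_1\text{-point}:7_2\\
393&p_1^2+p_3x=p_3^2+p_1^2x=0&2&\\
569&&&p_2(p_2+p_4^2)+p_4^4=0:3,3;\quad p_1\text{-point}:5_2\\
574&&&p_2+x^2=0:3;\quad p_1\text{-point}:5_2\\
642&p_3x=p_3^2+p_1^2(p_1+x)=0&2,4&p_3+p_4^2=0:3\\
644&p_3p_4=p_3^2+p_1^3+p_1p_4^2=0&2,4,4&\\
1091&p_1^2+p_3x^2=p_3^2+p_1^2x^2=0&2,2&p_2\text{-point}:7\\
1181&p_4(p_2+p_4^2)=0&2,4&\\
1185&p_1^2+p_3p_4=p_3^2+p_1^3+p_1p_4^4+p_3p_4^3=0&2,2,2&p_2\text{-point}:5\\
1186&p_1^2+p_3x=p_3^2+p_1^2(p_1+x^2)=0&2,2&p_3+p_4^2=0:3;\quad p_2\text{-point}:5\\
1218&p_1^2+p_3x=p_3^2+p_1^2(p_1+x^2)=0&2,2&p_2+p_4=0:5\\
1253&p_1(p_2+x^2)=x(p_1^2+p_2^2)=0&2,2,4,4&\\
1413&rp_1+x^2p_2=rp_2+x^2p_1=0&2,2,4&\\
2422&p_1^3+p_3x=p_3^2+p_1^2(p_1^2+x^2)=0&2,2,2,2&p_2\text{-point}:3\\
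4850&p_1x=p_3^2+p_1^3=0&2&\\
4938&&&p_1\text{-point}:3\\
5202&p_1x=p_3^2+p_1^4=0&2,2&\\
5859&p_4(p_2+p_4)=0&2,2&\\
5866&p_1^3+p_2^3=0&2,2,2&\\
6860&p_1x+p_2^2=p_1^3+p_2^2x=0&2,2,2,2&\\
6865&p_1p_4+p_2^2=p_1^3+p_2p_4^2=0&2,2,2,2,2&\\\hline
\end{array}$
\end{table}

The $u$-point, \eqref{eq:pts} and Table~\ref{tab:bas} together give exactly the baskets of Table~\ref{tab:X}. Proposition~\ref{prop:red} now proves (1-1) and (2).\qed

\section{\bf Projections of prime $\mQ$-Fano threefolds}\label{sec:proj}

From now on $X$ is any quasi-smooth member with $\ac_X=4$.

\subsection{Type I Tom projection}
We recall the terminology of \cite{ABR,BKR}. A coordinate point of weight $\alpha$ is a \emph{Type I centre} if three other coordinates of $\mP_X$, of weights prime to $\alpha$, are orbifold coordinates of $X$ there. The projection from it is of \emph{Tom} type if its image has codimension three and is defined by the Pfaffians of a skew-symmetric $5\times5$ matrix whose entries outside the first row and column lie in the ideal of the four remaining coordinates.

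\begin{lem}\label{lem:proj}
Outside No.~360, if no $G_i$ involves $u$, then the projection from the $u$-point is a Type I Tom projection of $X$.
\end{lem}

\begin{proof}
The $u$-point lies on $X$, and the tangent space of $\Sigma$ there is $dp_1=\dots=dp_4=0$. By quasi-smoothness, the linear parts of the $G_i$ are independent modulo $p_1,\dots,p_4$. So we may solve $G_i=0$ for $n-4$ coordinates other than $p_1,\dots,p_4,u$. The coordinates of $\mP_X$ are then these five and three others, which are orbifold coordinates at the $u$-point. By Tables~\ref{tab:wt} and~\ref{tab:X} their weights are $1,\beta,\alpha-\beta$, where $\alpha=w(u)$ and $\alpha_\beta$ is the last entry of the basket.

Let $Y$ be the cone $\Tom\cap\{G_i=0\}$. All its components have dimension at least four. Its part with $p_1=\dots=p_4=0$ is $\mA^3$, and the rest is isomorphic to an open subset of $X^\circ$. So $Y$ is irreducible of dimension four and generically reduced. It is Cohen--Macaulay by Lemma~\ref{lem:Tom}, hence integral. Thus $Y$ is the cone over the image of $X$, and \eqref{eq:Pf} is the required matrix.
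\end{proof}

Outside Nos.~360 and 1218, every $G_i$ has weight less than $w(u)$. This proves (1-2).

In No.~1218, the locus of $\Sigma_{\mP}$ with stabilizer $\mu_5$ is $\{rp_2=up_2=up_4+r^2=0\}\subset\mP(p_2,p_4,r,u)$. Its part with $u=0$ is a line. Only the quintic among the $G_i$ can be nonzero on this line, and it is linear there. As $\Sing X$ is finite, $X$ meets the line exactly once. So two of the three points of index five have $u\ne0$.

In this class the automorphisms \eqref{eq:theta} are graded, and $\theta_\lambda$ with $\lambda=-r/u$ moves such a point to the $u$-point. The transformed equations have weight at most $5=w(u)$ and vanish at the $u$-point, so they do not involve $u$. By Lemma~\ref{lem:proj}, both points have type $\frac15(1,2,3)$ and are centres of Type I Tom projections. This proves (1-3).

\subsection{The projection for No.~360}
The coordinates of weight divisible by seven are $p_1$ and $r$, and $r^2=0$ on $\Sigma\cap\mA(p_1,r)$. So the point of index seven is the $p_1$-point. The $p_2$- and $u$-points of $\Sigma_{\mP}$ have index eight, so they are not on $X$. Hence the octic among the $G_i$ contains both $p_2$ and $u$ as monomials.

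The only monomial involving $p_1$ or $p_3$ that can occur in the $G_i$ is $s_{23}p_1$, in the octic. To remove it, let $E$ be the elementary matrix with $(2,1)$-entry $\lambda s_{23}$, and consider
\[
\bp\mapsto E\bp,\qquad\bq\mapsto{}^tE^{-1}\bq,\qquad\bt\mapsto{}^tE^{-1}\bt,\qquad S\mapsto{}^tE^{-1}SE^{-1}.
\]
This fixes $s_{23}$ and $s_{33}$, and it preserves \eqref{eq:key} because $\det E=1$. So it is a graded automorphism of $\Sigma$ fixing the $p_1$-point. It replaces $p_2$ by $p_2+\lambda s_{23}p_1$. For a suitable $\lambda$, no $G_i$ involves $p_1$ or $p_3$ in the new coordinates.

Now project by forgetting $p_1$ and $p_3$. The centre on $\Sigma_{\mP}$ is the $p_1$-point, since $g=p_3^2$ on $\mA(p_1,p_3)$. Solve the $G_i$, using the octic to eliminate $p_2$. Then $X$ maps into
\[
Y=\{up_4=F_4,\ up_2=F_2\}\subset\mP(1,4,5,6,7,8),
\]
where the last two coordinates are $r$ and $u$, and $\bq,\bt,S$ are polynomials in the first four. The two equations have weights $14$ and $16$. The map is an isomorphism over $u\ne0$, because $\Sigma$ is a graph there.

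It remains to show that $F_2$ and $F_4$ are coprime. Then $Y\cap\{u=0\}$ is a surface, so $Y$ is an integral complete intersection and is the image of $X$. The polynomial $F_2$ has degree at most one in $r$. It is nonzero, because it equals the product $up_2$ of two minimal generators in the domain $R_X$. So a common factor would force $-\Delta=\varepsilon^2$ for a polynomial $\varepsilon$ free of $r$, and
\[
up_4=-(r-\varepsilon)(r+\varepsilon)\quad\text{in }R_X.
\]
By \eqref{eq:UFD} the minimal generator $u$ is prime. It would then divide one of the nonzero elements $r\pm\varepsilon$, which have weight $7<w(u)$. This contradiction proves (1-4) and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
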